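\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\sfC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

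\begin{document}
\title{Order-Optimal Relay Selection in Gaussian Half-Duplex and Full-Duplex Networks of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Gaussian networks of arbitrary topology, in which nodes may have several antennas and the $n$ relays work in half-duplex or in full-duplex. It asks how many relays must be switched on in order to keep a fraction $1-\epsilon$ of the approximate capacity. The answer is shown to be governed not by $n$, but by the rank $M$ of the channel matrix and by the depth $L$ of the network. For single-antenna relays, $M$ is within a factor of five of the largest number of degrees of freedom across a cut. In both duplex modes, some $k$ relays keep a fraction $1-900ML/k$ of the approximate capacity, up to an additive term of order $M\log n\log k$. A companion bound covers networks with cycles. The guarantee is tight up to the numerical constant: there are layered networks in which any $k$ relays keep at most a fraction $1-ML/(40k)$. Hence $\Theta(ML/\epsilon)$ relays are sufficient and, in the worst case, necessary. The guarantee also holds for the Shannon capacity, with a gap that grows only logarithmically in $n$.
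\end{abstract}

\section{Introduction}
A dense wireless network offers a source many relays to choose from. Cooperation among all of them comes within a constant gap of the capacity~\cite{ADT,NNC}, but each active relay consumes energy and has to be synchronized. When the relays are {\em half-duplex}, so that they cannot listen while they transmit, each of them also doubles the number of states over which a schedule must be optimized. {\em Wireless network simplification}~\cite{NOF} asks how much of the capacity survives when only $k$ of the $n$ relays are used.

The most useful answer is a fraction that does not depend on $n$, because the cost of operating the network then stays bounded as the network grows. Such fractions exist for the diamond network, which has a single layer of non-communicating relays~\cite{NOF,JMC}. They do not exist for all networks: the best route may carry only about $2/n$ of the capacity~\cite{ESF2}. This leaves a basic question. Which networks can be simplified, and how many relays do they need?

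In this paper, we answer this question up to an absolute constant, in terms of two parameters. The first is the rank $M$ of the channel matrix of the whole network. The second is the depth $L$, that is, the largest number of relays on a path. We prove that $900ML/\epsilon$ relays always keep a fraction $1-\epsilon$ of the approximate capacity, whatever the topology, the gains, the numbers of antennas and the duplex mode. For example, a diamond network with $n_s$ antennas at the source and $n_d$ at the destination needs $O((n_s+n_d)/\epsilon)$ relays. A network with $L$ layers of relays and hops of rank $m$ needs $O(mL^2/\epsilon)$. We then construct networks that require this many relays, so the dependence on $M$, $L$ and $\epsilon$ is simultaneously optimal.

\subsection{Related Work}
Nazaroglu, \"Ozg\"ur and Fragouli~\cite{NOF} proved that $k$ relays keep a fraction $k/(k+1)$ in every single-antenna full-duplex diamond network, and that this is tight. The multi-antenna version was taken up in~\cite{NEOF}. There, two relays are shown to suffice when the source and the destination have two antennas and the individual links have equal capacities. Ezzeldin, Sengupta and Fragouli went beyond the diamond. They found the tight fractions for one route in layered and in arbitrary full-duplex networks, and for two relays per layer in a network with two layers of three relays~\cite{ESF1,ESF2}. Their fractions for routes vanish as $n$ grows, and they attribute this to the growing dimension of the cuts~\cite{ESF2}. Our result shows that, at bounded depth, dimension is the only obstacle.

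In half-duplex, the work that we know of concerns single-antenna diamond networks. Two relays keep one half of the approximate capacity~\cite{BF}. Cardone, Ezzeldin, Fragouli and Tuninetti~\cite{CEFT} obtained the fractions $k/(2k+2)$ and $k/n$, and showed that the latter is tight for $k=n-1$. Jain, Mohajer and Cardone~\cite{JMC}, whose paper is our starting point, determined the exact fraction $1/(2+2\cos(2\pi/(n+2)))$ for $k=1$.

Our proof combines several existing ideas. The submodularity of Gaussian cut values appears in~\cite{PE}, and flows for such functions appear in~\cite{GIZ}. Lemmas~\ref{lem:uncross} and~\ref{lem:dual} are instances of uncrossing~\cite{EG,Lov}, a tool already used for simplification in~\cite{CEFT}. Sampling from a fractional solution was used to sparsify matroid intersection in~\cite{CLSSW}, and small spanning sets of vectors are studied in~\cite{IMOR}. Our sampling arguments follow the theory of $\epsilon$-nets~\cite{VC,HW,CS}, and removing a logarithm by resampling goes back to~\cite{CF}. Counting sets through the answers to a sequence of queries is the method of Kleitman and Winston~\cite{KW}. The main new step is to apply that method to an entire chain of cuts. Together with duality, this gives a way to thin out an information flow at optimal cost.

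\subsection{Paper Organization}
Section~\ref{sec:model} introduces the model and the parameters $M$ and $L$. Section~\ref{sec:main} states the theorem and its consequences. The guarantee is proved in Section~\ref{sec:proof}, and the matching networks are built in Section~\ref{sec:tight}. The Appendix contains a probabilistic estimate and the extension to the Shannon capacity.

\section{Network Model}
\label{sec:model}
\noindent{\em Notation.} We write $[a:b]=\{a,\dots,b\}$ and $(x)^+=\max\{x,0\}$, and we take logarithms to base $2$. For a vector $y$, we let $y(\cA)=\sum_{i\in\cA}y_i$ and $\supp y=\{i:y_i\ne0\}$. For matrices $G_i$, we let $G_\cA=\sum_{i\in\cA}G_i$. The symbol $\preceq$ denotes the positive semidefinite order.

The network has a source $s$, a destination $d$ and a set of relays $\cV=[1:n]$. Each node has a finite number of antennas. The constant complex matrix $H_{ji}$, known to all nodes, describes the channel from node $i\in\cV\cup\{s\}$ to node $j\in\cV\cup\{d\}$. In full-duplex (FD) and in half-duplex (HD), node $j$ observes
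\begin{equation}
\label{eq:model}
Y_j=\sum_{i\neq j}H_{ji}X_i+Z_j
\qquad\text{and}\qquad
Y_j=(1-S_j)\Big(\sum_{i\ne j}S_iH_{ji}X_i+Z_j\Big),
\end{equation}
respectively. The noise entries are independent $\mathcal{CN}(0,1)$ variables, and every transmit antenna has average power at most one. The bit $S_i$ equals $1$ when node $i$ transmits, with $S_s=1$ and $S_d=0$. Let $H$ be the block matrix $(H_{ji})$. Its diagonal blocks $H_{ii}$ play no role in~\eqref{eq:model}, so we may choose them freely.

\begin{defin}
The network has {\em rank} at most $M\ge1$ if the diagonal blocks can be chosen so that $H$ has rank at most $M$; such a choice is then fixed. The network has {\em depth} at most $L$ if the relays can be given labels in $[1:L]$ so that every nonzero link between two distinct relays goes from a smaller to a larger label.
\end{defin}

A {\em pair} $(\cT,\cR)$ consists of sets $\cT\subseteq\cV\cup\{s\}$ and $\cR\subseteq\cV\cup\{d\}$, which may overlap. Let $H_{\cR,\cT}$ be the submatrix of $H$ from $\cT$ to $\cR$, and let
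\[
f(\cT,\cR)=\log\det\big(I+H_{\cR,\cT}H_{\cR,\cT}^\dagger\big),
\]
which is zero if either set is empty. A {\em separation} is a pair with $s\in\cT$, $d\in\cR$ and $\cT\cap\cR=\varnothing$. We denote by $\cU=\cV\setminus(\cT\cup\cR)$ the set of relays that it leaves out. A {\em cut of} $\cK\subseteq\cV$ is a separation with $\cU=\cV\setminus\cK$.

\begin{defin}
The {\em approximate capacity} of the sub-network formed by the relays in $\cK$ is
\begin{align}
\sfC^{\rm FD}(\cK)&=\min_{(\cT,\cR)}f(\cT,\cR),\nonumber\\
\sfC^{\rm HD}(\cK)&=\max_{\lambda}\min_{(\cT,\cR)}\sum_{\cS\subseteq\cK}\lambda_\cS\, f\big(\cT\cap(\cS\cup\{s\}),\,\cR\setminus\cS\big).\label{eq:HD}
\end{align}
The minima are over the cuts of $\cK$. The {\em schedule} $\lambda$ is a probability distribution on the set $\cS$ of transmitting relays.
\end{defin}
We write $\sfC(\cK)$ in statements that apply to both modes. This quantity differs from the Shannon capacity $\sfC^G(\cK)$ by a gap that does not depend on the channel gains~\cite{ADT,NNC,CTKS}. We also define $\sfC^{\rm MIMO}=f(\cV\cup\{s\},\cV\cup\{d\})$, which is at most $M\log(1+\|H\|^2)$.

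\noindent{\bf Example.} The single-antenna diamond network has $M=2$ and $L=1$. In this case,~\eqref{eq:HD} is within $2\log n$ of the expression used in~\cite{JMC}. With $n_s$ and $n_d$ antennas at the source and the destination, we can take $M=n_s+n_d$. In a layered network, we can take for $M$ the sum of the ranks of the hops. If all signals propagate through $M$ common point scatterers, then the rank is at most $M$, even though every relay may hear every other relay.\hfill$\square$

\section{Problem Statement and Main Result}
\label{sec:main}
We seek a lower bound on $\max_{|\cK|\le k}\sfC(\cK)$ that is valid for all channel gains. In half-duplex, the chosen relays are free to use a schedule of their own. The theorem below is proved in Sections~\ref{sec:proof} and~\ref{sec:tight}.

\begin{theorem}
\label{thm}
Consider a half-duplex or full-duplex Gaussian network with $n$ relays and rank at most $M$. Let $k\ge1$ be an integer and let $\gamma=6M\log(2n)\log(4k)$. Some set $\cK$ of at most $k$ relays satisfies
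\begin{equation}
\label{eq:general}
\sfC(\cK)\ \ge\ \sfC(\cV)-\frac{900M}{k}\,\sfC^{\rm MIMO}-\gamma .
\end{equation}
If the depth is at most $L$, then $\cK$ can be chosen so that also
\begin{equation}
\label{eq:depth}
\sfC(\cK)\ \ge\ \Big(1-\frac{900ML}{k}\Big)\sfC(\cV)-\gamma .
\end{equation}
Both bounds are tight up to the numerical constant. Namely, let $L\ge1$, $M\ge L+1$ and $k\ge ML/2$. There is a family of layered networks with a fixed number of single-antenna relays, rank at most $M$, depth at most $L$ and arbitrarily large $\sfC(\cV)$, in which, in both modes,
\begin{equation}
\label{eq:converse}
\max_{|\cK|\le k}\sfC(\cK)\ \le\ \Big(1-\frac{ML}{40k}\Big)\sfC(\cV)
\qquad\text{and}\qquad \sfC^{\rm MIMO}\le3L\,\sfC(\cV).
\end{equation}
\end{theorem}

Since $n$ is fixed in this family while $\sfC(\cV)\to\infty$, no additive gap can offset the loss in~\eqref{eq:converse}. The general gap between $\sfC$ and $\sfC^G$ is linear in $n$, which is much larger than $\gamma$. The following corollary, proved in Appendix~\ref{app:shannon}, avoids that gap.

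\begin{cor}
\label{cor}
Suppose that the rank is at most $M$, the depth is at most $L$, each node has at most $a$ transmit and $a$ receive antennas, and $k\ge900ML$. In either mode, some set $\cK$ of at most $k$ relays satisfies
\[
\sfC^G(\cK)\ \ge\ \Big(1-\frac{900ML}{k}\Big)\sfC^G(\cV)-ak-10M\log(2na)\log(4k).
\]
\end{cor}

\begin{rem}
For single-antenna relays, the rank is equivalent to the largest number $D$ of degrees of freedom across a cut, that is, to the largest rank of $H_{\cR,\cT}$ over the cuts of $\cV$. Clearly $D\le M$. Conversely, take a nonsingular $D\times D$ submatrix $H[\alpha,\beta]$ of a cut matrix, and call the at most $2D$ relays that it involves exceptional. Consider a row $j$ and a column $i$ of $H$ that belong neither to exceptional relays nor to one and the same relay. The bordered matrix $H[\alpha\cup\{j\},\beta\cup\{i\}]$ lies in a cut matrix, so it has rank $D$. Hence $H[j,i]=H[j,\beta]H[\alpha,\beta]^{-1}H[\alpha,i]$. Use this formula to define the diagonal entries of the non-exceptional relays. Deleting at most $2D$ rows and $2D$ columns then leaves a matrix of rank at most $D$, so we can take $M=5D$.
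\end{rem}

\begin{rem}
The bound~\eqref{eq:general} needs no assumption on the topology. For instance, if $\|H\|^2\le\mathrm{SNR}$, then $\lceil900M^2/\epsilon\rceil$ relays lose at most $\epsilon\log(1+\mathrm{SNR})+\gamma$ bits.
\end{rem}

\begin{rem}
It is asked in~\cite{JMC} whether the half-duplex approximate capacity and an optimal schedule can be found in time polynomial in $n$. For fixed $M$, $L$ and $\epsilon$, Theorem~\ref{thm} gives an approximate answer. One solves~\eqref{eq:HD} for every set of at most $\lceil900ML/\epsilon\rceil$ relays. These are polynomially many linear programs of constant size, and the best one attains $(1-\epsilon)\sfC^{\rm HD}(\cV)-O(\log n)$.
\end{rem}

\begin{rem}
The constants $900$ and $40$ are far apart and have not been optimized. Theorem~\ref{thm} determines the order of the loss. It does not replace the exact fractions of~\cite{NOF,CEFT,JMC} in the special cases that those works cover.
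\end{rem}

\section{Proof of the Bounds in Theorem~\ref{thm}}
\label{sec:proof}
The proof first assigns a flow to every relay, in such a way that removing relays costs no more than their total flow. It then concentrates this flow on $k$ relays by several rounds of sampling. Section~\ref{sec:tools} collects the properties that we need, and Section~\ref{sec:guarantee} carries out the selection.

\subsection{Properties of the Cut Values}
\label{sec:tools}
Let $\sfC=\sfC(\cV)$. In half-duplex, fix an optimal schedule $\lambda$ for $\cV$ and define, for $\cH\subseteq\cV$,
\[
F_\cH(\cT,\cR)=\sum_{\cS\subseteq\cV}\lambda_\cS\, f\big(\cT\setminus(\cH\setminus\cS),\ \cR\setminus(\cH\cap\cS)\big).
\]
This is the value of the pair when the relays in $\cH$ follow $\lambda$ and all other relays are given full-duplex capability. In full-duplex, let $F_\cH=f$ for every $\cH$. Each function $F=F_\cH$ has the following properties, for any choice of the diagonal blocks.
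\begin{enumerate}[label=(P\arabic*)]
\item $F$ is non-negative and non-decreasing in both arguments, and $F\ge F_\cV$.
\item $F(\cT,\cR)+F(\cT',\cR')\ge F(\cT\cup\cT',\cR\cap\cR')+F(\cT\cap\cT',\cR\cup\cR')$.
\item $F(\cT,\cR)\ge\sfC$ whenever $s\in\cT$, $d\in\cR$ and $\cV\subseteq\cT\cup\cR$.
\end{enumerate}
Property (P1) is immediate, and (P3) follows from (P1) and the definition of $\sfC$. For (P2), let $Y=HX+Z$, where $X$ has independent $\mathcal{CN}(0,1)$ entries. Then $f(\cT,\cR)=h(Y_\cR,X_{\cT^c})-h(X_{\cT^c})-h(Z_\cR)$. The first term is submodular in $(\cT^c,\cR)$ and the other two are modular, so $f$ satisfies (P2). Removing fixed sets of nodes and averaging both preserve this property.

We order pairs by writing $(\cT,\cR)\le(\cT',\cR')$ if $\cT\subseteq\cT'$ and $\cR\supseteq\cR'$.

\begin{lemma}
\label{lem:uncross}
Give the pairs non-negative weights $\mu$ with total $p$. For a node $v$, let $t_v$ be the weight of the pairs with $v\in\cT$, and let $r_v$ be the weight of those with $v\in\cR$. For $\theta\in[0,p)$, let $\cT_\theta=\{v:\theta\ge p-t_v\}$ and $\cR_\theta=\{v:\theta<r_v\}$. Then
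\[
\sum\mu(\cT,\cR)F(\cT,\cR)\ \ge\ \int_0^pF(\cT_\theta,\cR_\theta)\,d\theta .
\]
\end{lemma}
\begin{proof}
The weightings with the same $p$, $t$ and $r$, and with no larger value of $\sum\mu F$, form a compact set. Choose one that maximizes $\sum\mu(\cT,\cR)(|\cT|-|\cR|)^2$. Suppose that two incomparable pairs have positive weight. Move a small amount of weight from each of them to the two pairs on the right of (P2). This keeps $p$, $t$ and $r$, does not increase $\sum\mu F$, and strictly increases the maximized sum, a contradiction. The support is therefore totally ordered. Laying it out along $[0,p)$ in increasing order gives exactly the pairs $(\cT_\theta,\cR_\theta)$.
\end{proof}

We say that $y\in\mathbb{R}_+^\cV$ {\em certifies} the level $c$ for $F$ if
\begin{equation}
\label{eq:cert}
F(\cT,\cR)+y(\cU)\ge c\qquad\text{for every separation }(\cT,\cR).
\end{equation}
A {\em chain} of length $\ell\ge0$ is a sequence of separations $(\cT_1,\cR_1)\le\dots\le(\cT_\ell,\cR_\ell)$, in which repetitions are allowed. For a chain, we write $F_j=F(\cT_j,\cR_j)$, and we let $N_i$ be the number of indices $j$ with $i\in\cU_j$.

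\begin{lemma}
\label{lem:dual}
Let $w,z\in\mathbb{R}_+^\cV$, and suppose that $w+z$ certifies $c$. There is a vector $z'$ with $0\le z'\le z$ such that $w+z'$ certifies $c$ and
\begin{equation}
\label{eq:dual}
z'(\cV)\ \le\ \sup_{\text{\rm chains}}\Big\{\sum_{j=1}^{\ell}\big[c-F_j-w(\cU_j)\big]-\sum_{i\in\cV}z_i(N_i-1)^+\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
The smallest possible $z'(\cV)$ is the value of a feasible linear program. By duality, there are weights $\mu\ge0$ on the separations for which this value equals
\begin{equation}
\label{eq:LPdual}
\sum\mu(\cT,\cR)\big[c-F(\cT,\cR)-w(\cU)\big]-\sum_iz_i(\mu_i-1)^+,
\end{equation}
where $\mu_i$ is the weight of the separations with $i\in\cU$. Apply Lemma~\ref{lem:uncross}. We have $t_s=r_d=p$, and $t_i+r_i+\mu_i=p$ for every relay. Hence each $(\cT_\theta,\cR_\theta)$ is a separation, and $i\in\cU_\theta$ exactly when $\theta\in[r_i,r_i+\mu_i)$. The first sum in~\eqref{eq:LPdual} is thus at most $\int_0^p[c-F(\cT_\theta,\cR_\theta)-w(\cU_\theta)]\,d\theta$.

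Draw $\theta_0$ uniformly from $[0,1)$, and form a chain from those of the points $\theta_0,\theta_0+1,\dots$ that lie below $p$. The first sum in~\eqref{eq:dual} then has this integral as its mean. Also, $N_i\in\{\lfloor\mu_i\rfloor,\lceil\mu_i\rceil\}$ has mean $\mu_i$, so $\E(N_i-1)^+=(\mu_i-1)^+$. Some chain therefore attains at least~\eqref{eq:LPdual}.
\end{proof}

Let $\Phi=\min\{\sfC^{\rm MIMO},L\sfC\}$ if the depth is at most $L$, and let $\Phi=\sfC^{\rm MIMO}$ if no bound on the depth is given.

\begin{lemma}
\label{lem:flow}
Some vector $y$ with $y(\cV)\le\Phi$ certifies $\sfC$ for every $F_\cH$.
\end{lemma}
\begin{proof}
By (P1), it is enough to treat $F=F_\cV$. Apply Lemma~\ref{lem:dual} with $c=\sfC$, $w=0$ and $z_i=\sfC$ for all $i$. Suppose that a chain has $N_i\ge2$ for some $i$, and delete a member with $i\in\cU_j$. The first sum in~\eqref{eq:dual} drops by at most $\sfC$, while the second drops by at least $\sfC$. It therefore suffices to prove that $\sum_j(\sfC-F_j)\le\Phi$ for chains with $N_i\le1$ for all $i$. In such a chain, each relay occurs at least $\ell-1$ times among the sets $\cT_j$ and $\cR_j$.

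First, add the pair $(\cV\cup\{s\},\cV\cup\{d\})$, whose value is at most $\sfC^{\rm MIMO}$. Apply Lemma~\ref{lem:uncross} to these $p=\ell+1$ pairs, with unit weights. We have $t_s=r_d=p$, and $t_i+r_i\ge p$ for every relay. So (P3) applies to every $(\cT_\theta,\cR_\theta)$, and $\sum_jF_j+\sfC^{\rm MIMO}\ge(\ell+1)\sfC$.

Next, suppose that the depth is at most $L$. The values $F_j$ do not involve the diagonal blocks, so for this step we set those blocks to zero. Add instead the $L$ pairs
\[
\big(\{\text{relays with label}\ge l\},\ \{\text{relays with label}\le l\}\big),\qquad l\in[1:L].
\]
Each has value zero, and each relay occurs $L+1$ times in them. Now $p=\ell+L$ and $t_s=r_d=\ell$, and again $t_i+r_i\ge p$ for every relay. So (P3) applies for all $\theta\in[L,\ell)$, and $\sum_jF_j\ge(\ell-L)\sfC$.
\end{proof}

We now use the rank. Factor $H_{ji}=B_j^\dagger A_i$, where $A_i$ and $B_j$ have $M$ rows. Define the $M\times M$ matrices $G_i=A_iA_i^\dagger$ and $\Gamma_j=B_jB_j^\dagger$. Then
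\[
f(\cT,\cR)=\psi(G_\cT,\Gamma_\cR),\qquad\text{where}\quad\psi(G,\Gamma)=\log\det(I+\Gamma G).
\]
On positive semidefinite matrices, $\psi$ is non-decreasing in each argument. Multiplying one argument by $x\ge1$ adds at most $M\log x$. Fix $\eta>0$ so small that, for all pairs,
\begin{equation}
\label{eq:eta}
\psi(\eta I+G_\cT,\ \eta I+\Gamma_\cR)\le f(\cT,\cR)+\tfrac13 .
\end{equation}
Define the {\em closures}
\[
\cl_G(\cD)=\{i\in\cV:G_i\preceq\eta I+6n^2G_\cD\},\qquad
\cl_\Gamma(\cD)=\{i\in\cV:\Gamma_i\preceq\eta I+6n^2\Gamma_\cD\},
\]
which grow with $\cD$. Let $\sigma=6M\log(2n)$.

\begin{lemma}
\label{lem:closure}
If $\cT'\subseteq\cl_G(\cT\setminus\cH)$ and $\cR'\subseteq\cl_\Gamma(\cR\setminus\cH)$, then
$F_\cH(\cT\cup\cT',\cR\cup\cR')\le F_\cH(\cT,\cR)+\sigma$.
\end{lemma}
\begin{proof}
In any state, the set $\cD$ of nodes of $\cT$ that count as transmitters contains $\cT\setminus\cH$. Hence $G_\cD+G_{\cT'}\preceq7n^3(\eta I+G_\cD)$. The same holds for the receivers. By~\eqref{eq:eta}, the value in this state grows by at most $2M\log(7n^3)+\frac13\le\sigma$.
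\end{proof}

The next lemma shows that a few positive answers suffice to trap an unknown set inside its own closure. It holds equally with $\Gamma$ in place of $G$.

\begin{lemma}
\label{lem:query}
For each $\cQ\subseteq\cV$, there is a deterministic procedure that asks questions of the form ``is $i\in\cD$?'' about an unknown set $\cD$, for distinct $i\in\cQ$, with the following guarantees. Let $\cJ$ be the set of relays for which the answer is yes. Let $\cA$ be $\cQ$ without the relays for which the answer is no. Then $|\cJ|\le2M$ and $G_\cA\preceq\eta I+6n^2G_\cJ$. In particular,
\[
\cD\cap\cQ\ \subseteq\ \cA\ \subseteq\ \cl_G(\cD\cap\cQ).
\]
\end{lemma}
\begin{proof}
Start from $\cA=\cQ$ and $\cJ=\varnothing$, and keep track of the matrix $P=\eta I+G_\cA+4n^2G_\cJ$. As long as some $i\in\cA\setminus\cJ$ has $\tr(P^{-1}G_i)>1/(2n)$, ask about the smallest such $i$. Add it to $\cJ$ if the answer is yes, and remove it from $\cA$ otherwise.

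When the procedure stops, $\tr(P^{-1}G_{\cA\setminus\cJ})\le\frac12$, and so $G_{\cA\setminus\cJ}\preceq P/2$. Rearranging gives $G_{\cA\setminus\cJ}\preceq\eta I+(1+4n^2)G_\cJ$, and hence $G_\cA\preceq\eta I+6n^2G_\cJ$.

To bound $|\cJ|$, let $i_1,\dots,i_b$ be its elements in order of arrival. With the final set $\cA$, let $P_t=\eta I+G_\cA+4n^2(G_{i_1}+\dots+G_{i_t})$. Since $\cA$ only shrinks, $P_{t-1}$ is dominated by the matrix $P$ that was in use when $i_t$ was queried. Therefore
\[
\frac{\det P_t}{\det P_{t-1}}\ \ge\ 1+4n^2\tr(P_{t-1}^{-1}G_{i_t})\ \ge\ 1+2n .
\]
On the other hand, $\cJ\subseteq\cA$ gives $P_b\preceq(1+4n^2)P_0$. It follows that $(1+2n)^b\le(1+4n^2)^M\le(1+2n)^{2M}$, so $b\le2M$.
\end{proof}

\subsection{Proof of the Guarantees in~\eqref{eq:general} and~\eqref{eq:depth}}
\label{sec:guarantee}
We may assume that $\Phi>0$, since otherwise $\sfC=0$. Take $y$ from Lemma~\ref{lem:flow} and set
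\[
u_0=\frac{2\Phi}{k},\qquad\cH=\{i:y_i>u_0\},\qquad F=F_\cH .
\]
The relays in $\cH$ are {\em heavy} and will all be kept. The others are {\em light}. We maintain a certificate of the form $w+z$. The part $w$ sits on the relays selected so far, and the residual $z$ sits on light relays. Each round selects more relays and shrinks the residual.

\noindent{\bf One Round of Sampling.} For a chain, define
\[
\cU_j^\circ=\cU_j\setminus\big(\cl_G(\cT_j\setminus\cH)\cup\cl_\Gamma(\cR_j\setminus\cH)\big),\qquad
\cW=\bigcup_j\cU_j,\qquad\cW^\circ=\bigcup_j\cU_j^\circ .
\]
The following estimate is proved in Appendix~\ref{app:sampling}, by means of Lemma~\ref{lem:query}.

\begin{lemma}
\label{lem:sample}
Let $u>0$, and let $z\in[0,u]^\cV$ vanish on $\cH$. Let $\xi_i\in\{0,1\}$ be independent, with $\E\xi_i=z_i/u$. Then
\[
\Delta(\xi)=\sup_{\text{\rm chains}}\big\{z(\cW^\circ)-u\,\xi(\cW)-216Mu\ell\big\}
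\qquad\text{satisfies}\qquad\E\Delta(\xi)\le\frac{z(\cV)}4 .
\]
\end{lemma}

\begin{prop}
\label{prop:round}
Suppose that $w+z$ certifies $c$, where $w,z\ge0$ and $z$ vanishes on $\cH$. For every $u>0$, there are $w'\ge w$ and $z'\ge0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $w'+z'$ certifies $c'=c-\sigma-216Mu$;
\item $z_i'\le\min\{z_i,u\}$ and $w_i'-w_i\le\max\{z_i,u\}$ for all $i$;
\item $|\supp(w'-w)|+4z'(\cV)/u\ \le\ 2z(\cV)/u$.
\end{enumerate}
\end{prop}
\begin{proof}
First move every entry $z_i>u$ from $z$ to $w$. Such an entry adds $1$ to the left side of (iii) and accounts for more than $1$ on its right side. We may therefore assume that $z_i\le u$ for all $i$. Draw $\xi$ as in Lemma~\ref{lem:sample}, and put $w'=w+u\xi$.

Consider any chain. In its $j$-th separation, move each relay of $\cU_j\setminus\cU_j^\circ$ to a side whose closure contains it. The resulting separation leaves out exactly $\cU_j^\circ$. By~\eqref{eq:cert} and Lemma~\ref{lem:closure},
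\[
c\ \le\ F_j+\sigma+w(\cU_j)+z(\cU_j^\circ).
\]
Moreover, $\sum_iz_i(N_i-1)^+=\sum_jz(\cU_j)-z(\cW)$. Consequently,
\begin{align*}
&\sum_j\big[c'-F_j-w'(\cU_j)\big]-\sum_iz_i(N_i-1)^+\\
&\qquad\le\ z(\cW)-\sum_jz(\cU_j\setminus\cU_j^\circ)-u\sum_j\xi(\cU_j)-216Mu\ell\\
&\qquad\le\ z(\cW^\circ)-u\,\xi(\cW)-216Mu\ell .
\end{align*}
The last step holds because each element of $\cW\setminus\cW^\circ$ lies in some $\cU_j\setminus\cU_j^\circ$.

Since $w'+z$ certifies $c'$, Lemma~\ref{lem:dual} yields $z'\le z$ that satisfies (i) and has $z'(\cV)\le\Delta(\xi)$. Property (ii) is clear. Finally, Lemma~\ref{lem:sample} gives $\E[\xi(\cV)+4\Delta(\xi)/u]\le2z(\cV)/u$, so some outcome of $\xi$ satisfies (iii).
\end{proof}

\noindent{\bf Iterating the Rounds.} Initially, let $w$ be the restriction of $y$ to the heavy relays, and let $z$ be its restriction to the light ones. Put $u_t=2^{-t}u_0$ and $\rho=\lceil\log k\rceil$. Apply Proposition~\ref{prop:round} with $u=u_t$, for $t=0,\dots,\rho-1$. Before round $t$, we have
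\begin{equation}
\label{eq:inv}
|\supp w|+\frac{2z(\cV)}{u_t}\le k\qquad\text{and}\qquad\max_iz_i\le2u_t .
\end{equation}
Indeed, for $t=0$ this follows from $|\cH|\le y(\cH)/u_0$ and $2\Phi/u_0=k$. Properties (ii) and (iii) carry it from $t$ to $t+1$.

After the last round, let $\cK=\supp w$, which contains $\cH$. By~\eqref{eq:inv} with $t=\rho$, we have $|\cK|\le k$ and $z(\cV)\le ku_\rho/2\le u_0$. We discard this residual. Since $\sum_tu_t\le2u_0$, the vector $w$ alone certifies
\begin{equation}
\label{eq:cstar}
c^\star=\sfC-433Mu_0-\rho\sigma .
\end{equation}
Also, round $t$ adds at most $2u_t$ to each entry of $w$. Thus $w_i\le4u_0$ for every light relay.

Every cut of $\cK$ has $w(\cU)=0$. In full-duplex, where $F=f$, we conclude that $\sfC^{\rm FD}(\cK)\ge c^\star$.

\noindent{\bf Scheduling the Half-Duplex Relays.} The function $F$ treats light relays as full-duplex, and we now remove this privilege. Let the heavy relays follow the marginal of $\lambda$ on $\cH$. Let each light relay in $\cK$ transmit with probability $1/2$, independently of everything else. This defines a schedule for $\cK$. Denote by $\cO$ the random set of light relays that transmit.

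Fix a cut $(\cT,\cR)$ of $\cK$. Let $\cQ$ and $\cQ'$ be the sets of light relays in $\cT$ and in $\cR$, respectively. Under the new schedule, the value of the cut is $\E F(\cT_\cO,\cR_\cO)$, where
\[
\cT_\cO=\cT\setminus(\cQ\setminus\cO),\qquad\cR_\cO=\cR\setminus(\cQ'\cap\cO).
\]
Run the procedure of Lemma~\ref{lem:query} on $\cQ$ with $\cD=\cO$. Run its $\Gamma$-version on $\cQ'$ with $\cD=\cV\setminus\cO$. Let $\cE$ be the set of relays for which the answer is no.

The separation $(\cT\setminus\cE,\cR\setminus\cE)$ is obtained from $(\cT_\cO,\cR_\cO)$ by adding relays from the closures of $\cQ\cap\cO$ and $\cQ'\setminus\cO$. It leaves out $\cE\cup(\cV\setminus\cK)$. By Lemma~\ref{lem:closure} and~\eqref{eq:cert},
\[
F(\cT_\cO,\cR_\cO)\ \ge\ F(\cT\setminus\cE,\cR\setminus\cE)-\sigma\ \ge\ c^\star-4u_0|\cE|-\sigma .
\]
Each question concerns a new relay. Given the past, its answer is therefore a fair coin. Hence the expected numbers of negative and positive answers are equal, and $\E|\cE|\le4M$. We conclude that $\sfC^{\rm HD}(\cK)\ge c^\star-16Mu_0-\sigma$.

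Combining these bounds with~\eqref{eq:cstar} and $\rho+1\le\log(4k)$, we obtain in both modes
\[
\sfC(\cK)\ \ge\ \sfC-449Mu_0-(\rho+1)\sigma\ \ge\ \sfC-\frac{900M}{k}\,\Phi-\gamma .
\]
This proves~\eqref{eq:general} and~\eqref{eq:depth}.

\section{The Worst Networks: Proof of the Tightness of Theorem~\ref{thm}}
\label{sec:tight}
We build a network in which each layer incurs its own loss, and in which one cut collects the losses of many layers. Let $m=\lfloor M/(L+1)\rfloor$. Then $M/(4L)\le m\le M/L$.

\noindent{\bf Construction.} Fix an integer $q\ge4L$ and a real number $P>1$. The network consists of $m$ non-interacting copies of the following layered network. Each copy uses its own source antenna and its own destination antenna.

The source forms layer $0$ and has {\em position} $0$. The destination forms layer $L+1$ and has position $1$. Each layer $l\in[1:L]$ contains one red and one blue relay at every position in $\{0,\frac1q,\frac2q,\dots,1\}$. The gain from a node at position $x$ in layer $l$ to a node at position $x'$ in layer $l+1$ is $P^{(x'-x)/2}$. All other gains are zero.

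The matrix $H$ is a direct sum of $m(L+1)\le M$ blocks of rank one, and the depth is $L$. Hence $f(\cT,\cR)=g(\cT,\cR)\log P+O(1)$ as $P\to\infty$, where
\begin{equation}
\label{eq:g}
g(\cT,\cR)=\sum_{\text{copies}}\ \sum_{l=0}^{L}\Big(\max_{\cR\,\cap\,\text{layer }l+1}x'-\min_{\cT\,\cap\,\text{layer }l}x\Big)^+ .
\end{equation}
A term is zero if one of its two sets is empty. In particular, $\sfC^{\rm MIMO}=m(L+1)\log P+O(1)$.

\noindent{\bf The Entire Network.} Consider a cut of the relays of one color in one copy. In layer $l$, let $a_l$ be the smallest position in $\cT$, with $a_l=1$ if there is none. Let $b_l$ be the largest position in $\cR$, with $b_l=0$ if there is none. Then $b_l\ge a_l-1/q$ for $l\in[1:L]$. With $a_0=0$ and $b_{L+1}=1$, the contribution to~\eqref{eq:g} is at least
\[
\sum_{l=0}^L(b_{l+1}-a_l)=1+\sum_{l=1}^L(b_l-a_l)\ \ge\ 1-\frac Lq .
\]
Now use two states, each for half of the time. In the first, the red relays of the odd layers and the blue relays of the even layers transmit, and all other relays listen. The second state is the complement of the first. Every hop is then used by the red relays in one state and by the blue relays in the other. The value of any cut is thus the average of a red cut value and a blue cut value. Therefore,
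\begin{equation}
\label{eq:full}
\sfC^{\rm FD}(\cV)\ \ge\ \sfC^{\rm HD}(\cV)\ \ge\ m\Big(1-\frac Lq\Big)\log P-O(1).
\end{equation}
Since $q\ge4L$, this also shows that $\sfC^{\rm MIMO}\le3L\,\sfC(\cV)$ for large $P$.

\noindent{\bf Sub-networks of $k$ Relays.} Let $|\cK|\le k$ and $\delta=mL/(4k)$. The assumption $k\ge ML/2$ gives $L\delta\le1/2$. For $\theta\in[0,1-L\delta]$, let $b_l=\theta+(l-1)\delta$. In every copy, associate with layer $l\in[1:L]$ the open window $(b_l,b_l+\delta)$. Call the window {\em empty} if no relay of $\cK$ in that layer and copy has its position there.

If $\theta$ is uniformly distributed, a given relay falls in its window with probability at most $2\delta$. The expected number of non-empty windows is thus at most $2k\delta=mL/2$. Fix a $\theta$ for which at least $mL/2$ of the $mL$ windows are empty.

Define a cut of $\cK$ by placing a relay of layer $l$ in $\cR$ if its position is at most $b_l$, and in $\cT$ otherwise. In each copy, let $a_l=b_l+\delta$ if the window of layer $l$ is empty, and let $a_l=b_l$ if it is not. Again let $a_0=0$ and $b_{L+1}=1$. All positions in $\cT$ in layer $l$ are at least $a_l$, and $a_l\le b_{l+1}$. So the copy contributes at most $1-\sum_{l=1}^L(a_l-b_l)$ to~\eqref{eq:g}. Summing over the copies gives $g\le m-\delta mL/2$. Hence
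\begin{equation}
\label{eq:sub}
\sfC^{\rm HD}(\cK)\ \le\ \sfC^{\rm FD}(\cK)\ \le\ m\Big(1-\frac{mL^2}{8k}\Big)\log P+O(1).
\end{equation}
Finally, $mL^2/(8k)\ge ML/(32k)>ML/(40k)$. Comparing~\eqref{eq:full} with~\eqref{eq:sub}, we obtain~\eqref{eq:converse} for a large enough fixed $q$ and all large $P$. This completes the proof of Theorem~\ref{thm}.

\appendices
\section{Proof of Lemma~\ref{lem:sample}}
\label{app:sampling}
\noindent{\bf Step 1: Counting chains.} Let $\cQ$ be a set of $N$ light relays, and let $\ell\ge1$. We construct a family $\mathfrak{X}_\ell$ of subsets of $\cQ$, depending only on $\cQ$ and $\ell$, such that
\begin{equation}
\label{eq:count}
|\mathfrak{X}_\ell|\le e^{N/128}\,257^{4M\ell},
\end{equation}
and such that every chain of length $\ell$ has some $\cX\in\mathfrak{X}_\ell$ with
\begin{equation}
\label{eq:sandwich}
\cW^\circ\cap\cQ\ \subseteq\ \cX\ \subseteq\ \cW .
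\end{equation}

Given a chain, put $\cA_{\ell+1}=\cQ$. For $j=\ell,\dots,1$, run the procedure of Lemma~\ref{lem:query} on the set $\cA_{j+1}$ with $\cD=\cT_j$, and call its output $\cA_j$. Since $\cT_j\subseteq\cT_{j+1}$, induction gives
\[
\cT_j\cap\cQ\ \subseteq\ \cA_j\ \subseteq\ \cl_G(\cT_j\setminus\cH).
\]
The whole run is deterministic, so its string of answers determines $\cA_1,\dots,\cA_\ell$, and no possible string is a proper prefix of another. A string has at most $2M\ell$ positive answers. It has at most $N$ negative answers, because each of them removes a relay for good. Pad each string so that it has exactly these numbers of answers. Distinct strings remain distinct, so their number is at most
\[
\binom{N+2M\ell}{2M\ell}\ \le\ \Big(\frac{257}{256}\Big)^{N}257^{2M\ell}\ \le\ e^{N/256}\,257^{2M\ell}.
\]
The first inequality says that a binomial probability with parameter $1/257$ is at most one.

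Treat $\cR_1\supseteq\dots\supseteq\cR_\ell$ in the same way, with $\Gamma$ in place of $G$. This gives sets $\cA_j'$ with $\cR_j\cap\cQ\subseteq\cA_j'\subseteq\cl_\Gamma(\cR_j\setminus\cH)$. The set $\cQ\setminus(\cA_j\cup\cA_j')$ contains $\cU_j^\circ\cap\cQ$ and is contained in $\cU_j$. Hence its union $\cX$ over $j$ satisfies~\eqref{eq:sandwich}. This union is determined by the two strings, which proves~\eqref{eq:count}. For $\ell=0$, we take $\mathfrak{X}_0=\{\varnothing\}$.

\noindent{\bf Step 2: Symmetrization.} Let $\xi'$ be an independent copy of $\xi$. Since $z(\cW^\circ)=u\,\E\xi'(\cW^\circ)$, we have
\[
\E\Delta(\xi)\ \le\ u\,\E\sup_{\text{chains}}\big\{\xi'(\cW^\circ)-\xi(\cW)-216M\ell\big\}.
\]
Condition on the set $\cQ=\{i:\xi_i\ne\xi_i'\}$, which consists of light relays, and let $N=|\cQ|$. The variables $\varepsilon_i=\xi_i'-\xi_i$, $i\in\cQ$, are then independent uniform signs. Since $\cW^\circ\subseteq\cW$, the relays outside $\cQ$ contribute at most zero to $\xi'(\cW^\circ)-\xi(\cW)$. By~\eqref{eq:sandwich}, the relays in $\cQ$ contribute at most $\varepsilon(\cX)$. The supremum is thus at most
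\[
\Xi=\sup_{\ell\ge0}\ \max_{\cX\in\mathfrak{X}_\ell}\ \big\{\varepsilon(\cX)-216M\ell\big\}.
\]
If $N=0$, then $\Xi=0$. Let $N\ge1$. For each $\cX$, we have $\E[e^{\varepsilon(\cX)/8}\mid\cQ]\le e^{N/128}$. Using~\eqref{eq:count} and $257^4<e^{22.2}$, we obtain
\[
\E\big[e^{\Xi/8}\,\big|\,\cQ\big]\ \le\ 1+e^{N/64}\sum_{\ell\ge1}e^{(22.2-27)M\ell}\ \le\ 1+\frac{e^{N/64}}{100}\ \le\ e^{N/64}.
\]
By Jensen's inequality, $\E[\Xi\mid\cQ]\le N/8$. Since $\E N\le2z(\cV)/u$, it follows that $\E\Delta(\xi)\le z(\cV)/4$.

\section{Proof of Corollary~\ref{cor}}
\label{app:shannon}
We show that
\begin{equation}
\label{eq:two}
\sfC^G(\cK)\ge\sfC(\cK)-M-a|\cK|
\qquad\text{and}\qquad
\sfC^G(\cV)\le\sfC(\cV)+7M\log(2na).
\end{equation}
The corollary then follows from~\eqref{eq:depth} and $\log(4k)\ge2$.

For the first inequality, use noisy network coding~\cite{NNC} with independent Gaussian inputs, unit-variance Gaussian quantization noise, and the schedule as the time-sharing variable. This achieves the minimum over the cuts of the average of $\log\det(I+\frac12\tilde H\tilde H^\dagger)$, less one bit for each receive antenna of a relay on the source side. Here $\tilde H$ is the matrix across the cut in the current state. It has rank at most $M$, so the factor $\frac12$ costs at most $M$ bits.

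For the second inequality, use the cut-set bound with the states regarded as inputs~\cite{Kramer}. It provides a joint law of the states and the inputs, meeting the power constraints, such that every cut of $\cV$ satisfies
\[
\sfC^G(\cV)\le I(X_\cT,S_\cT;Y_\cR\mid X_\cR,S_\cR).
\]
Let $\tilde\cT\subseteq\cT$ be the nodes that transmit and $\tilde\cR\subseteq\cR$ those that listen. In full-duplex, the states are constant, $\tilde\cT=\cT$ and $\tilde\cR=\cR$.

Apply Lemma~\ref{lem:query} with $\cQ=\cD=\tilde\cT\cap\cV$. This gives a set $\cJ\subseteq\tilde\cT$ of at most $2M$ relays, which is a function of $S_\cT$, such that $G_{\tilde\cT}\preceq6n^2(\eta I+G_{\cJ\cup\{s\}})$. Conditioning on $\cJ$ lowers the mutual information by at most its entropy, which is at most $2M\log(n+1)$.

Once the known contribution of $X_\cR$ is removed, each $j\in\tilde\cR$ observes $B_j^\dagger v+Z_j$, where $v=\sum_{i\in\tilde\cT}A_iX_i$. Since $vv^\dagger\preceq\|X_\cT\|^2G_{\tilde\cT}$, we have
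\[
\E[vv^\dagger\mid S_\cR,\cJ]\ \preceq\ 6n^2\pi\,(\eta I+G_{\cJ\cup\{s\}}),\qquad\text{where}\quad\pi=\E\big[\|X_\cT\|^2\mid S_\cR,\cJ\big].
\]
The power constraints give $\E\pi\le2na$. The Gaussian maximum entropy bound,~\eqref{eq:eta} and Jensen's inequality now yield
\[
\sfC^G(\cV)\ \le\ \E f(\tilde\cT,\tilde\cR)+\tfrac13+M\log(1+12n^3a)+2M\log(n+1).
\]
The last three terms add up to at most $7M\log(2na)$. The law of the states is a schedule, and it is the same for all cuts. Minimizing over the cuts therefore proves~\eqref{eq:two}.

\end{document}
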